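\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\er}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\widetilde K}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bC}{\mathbf C}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tQ}{\widetilde{\mathbf Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Average characteristic polynomials for random matrices\\ coupled in a chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
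A chain of Hermitian $n\times n$ matrices $M_1,\ldots,M_m$ has a density proportional to
\[
\exp\Tr\Big(-\sum_{k}V_k(M_k)+\sum_{k}\tau_kM_kM_{k+1}\Big),
\]
with polynomial potentials $V_k$. We compute the average of an arbitrary product and ratio of characteristic polynomials of all the matrices in the chain. The result is a block determinant, of size bounded independently of $n$, whose entries are transforms of biorthogonal polynomials and of Eynard-Mehta kernels. This answers a question of Delvaux, who treated the case $m=2$. The formula has two features that are absent for $m=2$, and we prove that both are necessary. Some entries must involve all the matrices that occur in the average, so that a formula with two-point entries exists exactly when at most two matrices occur. Moreover, the Cauchy-Vandermonde prefactor carries an exponent, equal to the block size, which cannot be lowered.
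\end{abstract}

\section{Introduction and statement of results}

\subsection{Random matrices coupled in a chain}

Let $m\geq2$. On $m$-tuples of Hermitian $n\times n$ matrices we consider the probability measure
\begin{equation}\label{model}
\frac1{Z_n}\exp\Tr\Big(-\sum_{k=1}^mV_k(M_k)+\sum_{k=1}^{m-1}\tau_kM_kM_{k+1}\Big)\ dM_1\cdots dM_m,
\end{equation}
see \cite{EM,Mehta}. Each potential $V_k$ is a real polynomial of even degree $d_k+1\geq2$ with positive leading coefficient, and each coupling constant $\tau_k$ is real and nonzero. We call the index $k$ a \emph{level}. For $\xi\in\er^m$ put
\[
S(\xi)=\sum_{k=1}^mV_k(\xi_k)-\sum_{k=1}^{m-1}\tau_k\xi_k\xi_{k+1},\qquad
\langle F\rangle=\int_{\er^m}F(\xi)e^{-S(\xi)}\,d\xi .
\]
We assume that
\begin{equation}\label{growth}
S(\xi)\geq\delta|\xi|^2-C\qquad\text{for some }\delta,C>0.
\end{equation}
This is automatic if no potential is quadratic. In general it says that the quadratic part of $S$ is positive definite in the variables whose potentials are quadratic; otherwise $Z_n$ is infinite.

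The Harish-Chandra formula and the Andr\'eief identity \cite{EM,Mehta} show that, for functions $f_k$ of polynomial growth on $\er$,
\begin{equation}\label{andreief}
\E\prod_{k=1}^m\det f_k(M_k)=
\frac{\det\big(\langle\xi_1^i\xi_m^jf_1(\xi_1)\cdots f_m(\xi_m)\rangle\big)_{i,j=0}^{n-1}}
{\det\big(\langle\xi_1^i\xi_m^j\rangle\big)_{i,j=0}^{n-1}} .
\end{equation}
The denominator is a nonzero multiple of $Z_n$. From now on $f_k$ is the rational function
\begin{equation}\label{fk}
f_k(z)=\frac{\prod_{i=1}^{I_k}(x_{k,i}-z)}{\prod_{j=1}^{J_k}(v_{k,j}-z)},\qquad x_{k,i}\in\cee,\quad v_{k,j}\in\cee\setminus\er,
\end{equation}
where $I_k,J_k\geq0$ are arbitrary. The numbers $x_{k,i}$ and $v_{k,j}$ are the \emph{external sources} on level $k$. Sources on the same level are assumed to be distinct.

\subsection{Biorthogonal polynomials and kernels}\label{sec:kernels}

Since the denominator in \eqref{andreief} is nonzero for every $n$, there are unique monic polynomials $p_i$, $q_i$ of degree $i$ with
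\[
\langle p_i(\xi_1)q_j(\xi_m)\rangle=h_i\delta_{i,j},\qquad h_i\neq0 .
\]
A polynomial $p$ is transported to level $k$ by $\phi_1[p]=p$ and
\[
\phi_k[p](\xi_k)=\int_{\er^{k-1}}p(\xi_1)\prod_{j<k}e^{-V_j(\xi_j)+\tau_j\xi_j\xi_{j+1}}\,d\xi_1\cdots d\xi_{k-1}.
\]
We also need the odd integers
\[
r_k=d_1\cdots d_{k-1},\qquad s_k=d_{k+1}\cdots d_m,\qquad r_1=s_m=1 .
\]
Reading the chain from right to left exchanges $p_i$ with $q_i$ and $r_k$ with $s_k$. Every object defined from the left end thus has a \emph{mirror image}, which we mark by ${}^\vee$.

Define differential operators on $\cee[x]$ by
\begin{equation}\label{Dk}
D_1=x,\qquad \tau_1D_2=V_1'(x)-\frac{d}{dx},\qquad \tau_kD_{k+1}=V_k'(D_k)-\tau_{k-1}D_{k-1}\quad(k\geq2).
\end{equation}

\begin{lemma}\label{lem:D} (Multiplication on level $k$:)
We have $t\,\phi_k[p](t)=\phi_k[D_kp](t)$ for every polynomial $p$. There is a real constant $\gamma_k\neq0$ such that $D_kx^i=\gamma_kx^{i+r_k}+O(x^{i+r_k-1})$ for all $i\geq0$.
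\end{lemma}

This is the finite band property of the chain, see Bertola, Eynard and Harnad \cite[Appendix~A]{BEH}. We include a proof in Section~\ref{sec:proofD}. By the lemma, $D_k^jx^a$ has degree exactly $jr_k+a$. Hence every polynomial has a unique expansion
\begin{equation}\label{Ak}
p=\sum_{a=0}^{r_k-1}(A_kp)_a(D_k)\,x^a ,
\end{equation}
and this defines a linear bijection $A_k:\cee[x]\to\cee[z]^{r_k}$.

Now fix a \emph{cut} $c\in\{0,\ldots,m\}$. Levels $k\leq c$ are called \emph{left} and have block size $b_k=r_k$. Levels $k>c$ are called \emph{right} and have block size $b_k=s_k$. We keep the letters $x,v$ for numerator and denominator sources on left levels, and write $y,w$ for those on right levels. A source always remembers its level.

For $2\leq k\leq c$ define the \emph{division operator}
\[
T_k:\cee(z)^{r_k}\to\cee[z]^{r_{k-1}},\qquad T_kU=A_{k-1}A_k^{-1}\,[\,U/f_k\,]_+ ,
\]
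where $[\,\cdot\,]_+$ is the polynomial part. For $x$ on level $k\leq c$ and $v$ on level $l\leq c$ we put
\begin{align*}
\bp_i(x)&=(T_{k+1}\cdots T_cA_cp_i)(x)\in\cee^{r_k},\\
R(x,v)&=\Big(T_{k+1}\cdots T_l\,\frac{\mathrm{Id}_{r_l}}{v-z}\Big)(x)\in\cee^{r_k\times r_l}\quad\text{if }k\leq l,\qquad R(x,v)=0\quad\text{if }k>l,\\
\bu_v(\xi)&=\frac{f_{l+1}(\xi_{l+1})\cdots f_c(\xi_c)}{v-\xi_l}\,\big(1,\xi_1,\ldots,\xi_1^{r_l-1}\big)^T,\qquad
\tQ_i(v)=\langle\bu_v\,q_i(\xi_m)\rangle\in\cee^{r_l}.
\end{align*}
Empty products are the identity, and the $T_j$ act column by column. The mirror images of these four objects are denoted by $\bq_i(y)$, $R^\vee(y,w)$, $\bu_w$ and $\tP_i(w)$.

The sources shift the index $n$. Starting from $n_0=n_{m+1}=n$, we define
\begin{equation}\label{indices}
n_k=\max(\nu_k,0),\qquad
\nu_k=\begin{cases}n_{k-1}+r_k(I_k-J_k),&1\leq k\leq c,\\ n_{k+1}+s_k(I_k-J_k),&c<k\leq m,\end{cases}
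\end{equation}
and $n_*=\min(n_c,n_{c+1})$. The four matrix-valued kernels are
\begin{align*}
\K_{1,1}(x,v)&=\sum_{i<n_*}\frac{\bp_i(x)\tQ_i(v)^T}{h_i}-R(x,v),&
\K_{1,2}(x,y)&=\sum_{i<n_*}\frac{\bp_i(x)\bq_i(y)^T}{h_i},\\
\K_{2,1}(w,v)&=\sum_{i<n_*}\frac{\tP_i(w)\tQ_i(v)^T}{h_i}-\langle\bu_w\bu_v^T\rangle,&
\K_{2,2}(w,y)&=\sum_{i<n_*}\frac{\tP_i(w)\bq_i(y)^T}{h_i}-R^\vee(y,w)^T .
\end{align*}
Each sum arises from the Eynard-Mehta kernel $\sum_{i<n_*}p_i(\xi_1)q_i(\xi_m)/h_i$ by a linear transform in each variable. For $m=2$ and $c=1$ we get the scalar kernels of \cite[Lemma~1.1]{Del2}.

Finally, we need a matrix $Y$ which has no rows unless $\nu_k<0$ for some left level. Its columns are indexed by the pairs $(v,a)$, with $v$ on a left level $l$ and $0\leq a<r_l$. It has one row for each left level $k$ and each pair of integers $(a,t)$ with
\[
0\leq a<r_k,\qquad t\geq0,\qquad a-(t+1)r_k\geq\nu_k .
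\]
This row has the entry $v^t$ in column $(v,a)$ for every $v$ on level $k$, and zeros elsewhere. We write $Y(v)$ for the columns that belong to $v$, and $Y^\vee(w)$ for the mirror image.

\subsection{Average characteristic polynomials}

We want to evaluate
\begin{equation}\label{average}
P_n=\E\prod_{k=1}^m\frac{\prod_{i=1}^{I_k}\det(x_{k,i}-M_k)}{\prod_{j=1}^{J_k}\det(v_{k,j}-M_k)}
\end{equation}
by a determinant whose size does not grow with $n$. For one matrix this was done in \cite{BH,FS,BDS}. For $m=2$ it is the main result of Delvaux \cite[Theorem~1.6]{Del2}, under the assumption $I_k-J_k\geq-n$. Harnad and Orlov \cite{HO1,HO2} obtained such formulas for general two-variable measures, including the cases where this assumption fails; see also Berg\`ere \cite{Ber}. Their results apply to sources at the two ends of a chain, a setting also studied by Babinet and Kimura \cite{BK}. For sources on a single interior level one can use the block formulas for multiple orthogonal polynomial ensembles in \cite{Del1}. The general chain is posed as an open problem in \cite[Section~4]{Del2}.

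On every level, left or right, put
\[
\Theta_k=\frac{\prod_{i,j}(x_{k,i}-v_{k,j})}{\prod_{i<j}(x_{k,j}-x_{k,i})\prod_{i<j}(v_{k,i}-v_{k,j})}.
\]
In the matrices below, the letters $x,v,y,w$ run over all sources of the corresponding kind, ordered first by level and then by their number on that level. We begin with the balanced case, in which $n_*=n$.

\begin{theorem}\label{thm:bal} (Balanced sources:)
Suppose that $I_k=J_k$ for all $k$. Then, for every $n\geq1$ and every cut,
\begin{equation}\label{balanced}
P_n=\prod_{k=1}^m\Theta_k^{b_k}\ \det\begin{pmatrix}\K_{1,1}(x,v)&\K_{1,2}(x,y)\\ \K_{2,1}(w,v)&\K_{2,2}(w,y)\end{pmatrix}.
\end{equation}
\end{theorem}

For the general case we need the constants
\[
\Gamma_k=\gamma_k^{\,e_k(n_k)-e_k(n_{k-1})},\qquad e_k(N)=\sum_{i=0}^{N-1}\lfloor i/r_k\rfloor,\qquad k\leq c .
\]
For $k>c$ we define $\Gamma_k$ in the same way with $\gamma_k^\vee$, $s_k$, $n_{k+1}$ in place of $\gamma_k$, $r_k$, $n_{k-1}$.

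\begin{theorem}\label{thm:gen} (The general case:)
For every $n\geq1$, every cut and all $I_k,J_k\geq0$,
\begin{equation}\label{general}
P_n=\pm\frac{h_0\cdots h_{n_*-1}}{h_0\cdots h_{n-1}}\prod_{k=1}^m\Gamma_k\Theta_k^{b_k}\ 
\det\begin{pmatrix}
\K_{1,1}(x,v)&\K_{1,2}(x,y)&\bp_i(x)&0\\
\K_{2,1}(w,v)&\K_{2,2}(w,y)&\tP_i(w)&Y^\vee(w)^T\\
\tQ_j(v)^T&\bq_j(y)^T&0&0\\
Y(v)&0&0&0
\end{pmatrix}.
\end{equation}
Here $n_*\leq i<n_c$ and $n_*\leq j<n_{c+1}$, so that at least one of these two ranges is empty. The sign depends only on $n$, $c$, the integers $d_k,I_k,J_k$ and the order of the rows and columns.
\end{theorem}

Theorems~\ref{thm:bal} and \ref{thm:gen} are proved in Section~\ref{sec:proofgen}. The matrix in \eqref{general} has size at most $\sum_kb_k(I_k+J_k)$. Taking for $c$ the largest level with $r_c\leq s_c$, we get $b_k=\min(r_k,s_k)$ on all levels at once. For $m=2$, $c=1$ and $I_k-J_k\geq-n$, formula \eqref{general} is that of \cite[Theorem~1.6]{Del2}, apart from the explicit sign given there.

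In the two-matrix formula each entry depends on two sources at most. In \eqref{general}, an entry also depends on the sources that lie between its own sources and the cut, through $T_k$ and $\bu_v$. The next theorem shows that no rearrangement can remove this dependence.

\begin{theorem}\label{thm:levels} (All levels are coupled:)
Let $n\geq1$, $\ell\geq2$ and $1\leq k_1<\ldots<k_\ell\leq m$. Consider
\[
F=\E\prod_{i=1}^\ell\frac{\det(x_i-M_{k_i})}{\det(v_i-M_{k_i})}
\]
for all pairwise distinct $x_i\in\cee$, $v_i\in\cee\setminus\er$. Then $F$ is not a rational function of finitely many functions, each of which is independent of one of the pairs $(x_i,v_i)$. No regularity is assumed of these functions.
\end{theorem}

Theorem~\ref{thm:levels} is proved in Section~\ref{sec:prooflevels}. It identifies exactly the sets of levels for which the form of the two-matrix result survives.

\begin{corollary}\label{cor:two} (Two-point formulas:)
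Fix $n$ and a set of levels. The following are equivalent.
\begin{itemize}
\item[(a)] Every average \eqref{average} with sources on these levels is a rational function of the sources times a determinant whose entries depend on at most two sources each.
\item[(b)] The set contains at most two levels.
\end{itemize}
\end{corollary}

Indeed, Theorem~\ref{thm:levels} with $\ell=3$ shows that (a) implies (b). Conversely, if the sources lie on levels $k<l$, take $c=k$ in \eqref{general}. Then every $f_j$ that enters the entries is equal to $1$.

The second new feature of \eqref{general} is the exponent $b_k$. It is already forced by two sources.

\begin{theorem}\label{thm:block} (The exponent is optimal:)
Let $n\geq1$, let $k$ be a level and let $e$ be an integer. The function
\[
(v_1-v_2)^e\ \E\frac1{\det(v_1-M_k)\det(v_2-M_k)},\qquad v_1,v_2\in\cee\setminus\er,\quad v_1\neq v_2,
\]
is a finite sum of products $g(v_1)\tilde g(v_2)$ if and only if $e\geq\min(n,r_k,s_k)$.
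\end{theorem}

Theorem~\ref{thm:block} is proved in Section~\ref{sec:proofblock}. For this average, each column of the matrix in \eqref{general} (each row, if $k>c$) depends on one source. So for $n\geq\min(r_k,s_k)$ there is no formula of this shape with $b_k<\min(r_k,s_k)$, whatever one takes for the entries.

\subsection{Organization of this paper}

Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:appl} we apply Theorem~\ref{thm:gen} to chains for which all blocks are scalar. Section~\ref{sec:remarks} discusses the scope of the results.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:proofD} and \ref{sec:proofgen} establish the determinantal formulas by linear algebra. Section~\ref{sec:cauchy} prepares the analytic tools for the two lower bounds, which follow in Sections~\ref{sec:prooflevels} and \ref{sec:proofblock}. Throughout, $\mathcal P_N$ is the space of polynomials of degree less than $N$.

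\subsection{Proof of Lemma~\ref{lem:D}}\label{sec:proofD}

All integrals converge by \eqref{growth}. The first claim is trivial on level $1$; assume it on levels $1,\ldots,k$. Inserting a polynomial $g(\xi_j)$, $j\leq k$, in the integral for $\phi_{k+1}[p]$ then has the same effect as replacing $p$ by $g(D_j)p$. Integrate by parts in $\xi_k$. For $k\geq2$ this shows that inserting $V_k'(\xi_k)-\tau_{k-1}\xi_{k-1}-\tau_k\xi_{k+1}$ gives zero. For $k=1$ it shows that inserting $V_1'(\xi_1)-\tau_1\xi_2$ amounts to replacing $p$ by $p'$. By \eqref{Dk}, this is the claim on level $k+1$.

For the second claim, let $a_k$ be the leading coefficient of $V_k'$. If $k=1$ or $d_{k-1}d_k>1$, then the last term in \eqref{Dk} raises the degree by less than $r_{k+1}$, so $\tau_k\gamma_{k+1}=a_k\gamma_k^{d_k}\neq0$. Otherwise let $j,\ldots,k$ be the maximal run of quadratic potentials that ends at $k$. Then
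\[
\tau_j\gamma_{j+1}=a_j\gamma_j,\qquad \tau_i\gamma_{i+1}=a_i\gamma_i-\tau_{i-1}\gamma_{i-1}\quad(j<i\leq k).
\]
By the three-term recurrence for tridiagonal determinants, $\tau_j\cdots\tau_k\gamma_{k+1}/\gamma_j$ is the determinant of the Hessian of $S$ in the variables $\xi_j,\ldots,\xi_k$. This is positive by \eqref{growth}. \qed

\medskip
Combining the lemma with \eqref{Ak}, we obtain
\begin{equation}\label{transport}
\langle p(\xi_1)\,g\rangle=\sum_{a=0}^{r_k-1}\langle\xi_1^a\,(A_kp)_a(\xi_k)\,g\rangle
\end{equation}
for every function $g$ of $\xi_k,\ldots,\xi_m$ of polynomial growth.

\subsection{Proofs of Theorems~\ref{thm:bal} and \ref{thm:gen}}\label{sec:proofgen}

We remove the factors $f_k$ from \eqref{andreief} one level at a time, starting at the two ends. Each step enlarges the determinant by a bounded amount. All signs $\pm$ in this section depend only on the discrete data listed in Theorem~\ref{thm:gen}.

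Fix a left level $k$, and let $\mathbf e_0,\ldots,\mathbf e_{r_k-1}$ be the standard basis of $\cee^{r_k}$. Let $\mathcal U\subset\cee(z)^{r_k}$ be the space with basis
\begin{equation}\label{basisU}
A_kp_i\quad(i<n_k),\qquad \frac{\mathbf e_a}{v-z}\quad(v\text{ on level }k,\ 0\leq a<r_k).
\end{equation}
Let $\Lambda$ be the following list of functionals on $\mathcal U$. First come the components of $U\mapsto U(x)$, for all $x$ on level $k$. Then come the rows of $Y$ that belong to level $k$, applied to the coefficients of the vectors $\mathbf e_a/(v-z)$ in $U$.

\begin{lemma}\label{lem:step} (Removing one level:)
Put $N=n_{k-1}$. Then $f_kA_k\mathcal P_N\subset\mathcal U$. For every linear map $\mathcal B:\mathcal U\to\cee^d$ and every $d\times(d-N)$ matrix $E$,
\begin{equation}\label{step}
\det\big(\mathcal B(f_kA_kp_0),\ldots,\mathcal B(f_kA_kp_{N-1}),\,E\big)
=\pm\Gamma_k\Theta_k^{r_k}\det\begin{pmatrix}\mathcal B&E\\ \Lambda&0\end{pmatrix},
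\end{equation}
where $\mathcal B$ and $\Lambda$ are written in the basis \eqref{basisU}.
\end{lemma}

\begin{proof}
We drop the index $k$ from $f,A,D,r,I,J,\nu,\gamma,\Theta$. Suppose that a space $\mathcal E\subset\mathcal U$ of dimension $N$ is the kernel of a surjective map $\Lambda$, and that both spaces have given bases. Completing the basis of $\mathcal E$ to a basis of $\mathcal U$, we see that
\[
\det\begin{pmatrix}\mathcal B&E\\ \Lambda&0\end{pmatrix}=\pm\theta\,\det\big(\mathcal B|_{\mathcal E},\,E\big),
\]
with $\theta$ independent of $\mathcal B$ and $E$. We show that this applies to $\mathcal E=fA\mathcal P_N$, and we compute $\theta$.

The space $A\mathcal P_N$ has the basis $z^j\mathbf e_a=A(D^jx^a)$, $jr+a<N$. We use this basis, and the analogous one of $A\mathcal P_{n_k}$, in place of the $Ap_i$. Since $D^jx^a$ has leading coefficient $\gamma^j$, these two changes of basis account exactly for the factor $\Gamma_k$ in \eqref{step}. It remains to show that $\theta=\pm\Theta^{-r}$ in the new bases.

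The problem now splits into $r$ scalar problems, one for each component $a$. Put $M=\lceil(N-a)/r\rceil\geq0$ and $M'=M+I-J=\lceil(\nu-a)/r\rceil$. In component $a$ we have
\[
\mathcal E=f\mathcal P_M,\qquad \mathcal U=\mathcal P_{\max(M',0)}\oplus\operatorname{span}\Big\{\frac1{v_j-z}\Big\}_{j=1}^J .
\]
The functionals are the evaluations at $x_1,\ldots,x_I$ and, for $0\leq t<-M'$, minus the coefficient of $z^{-t-1}$ at infinity.

Write $f=\alpha/\beta$ as in \eqref{fk}. Multiplication by $\beta$ maps $\mathcal U$ onto $\mathcal P_{I+M+\max(-M',0)}$, with determinant $\pm\prod_{i<j}(v_i-v_j)$ relative to the monomials. The monomials may be replaced by $1,\ldots,z^{I-1},\alpha,z\alpha,z^2\alpha,\ldots$, at the cost of a sign. So we work with the basis
\[
z^i/\beta\quad(0\leq i<I),\qquad z^if\quad(0\leq i<M),\qquad z^{M+t}f\quad(0\leq t<-M')
\]
of $\mathcal U$. The middle group is the basis of $\mathcal E$, and all functionals vanish on it. The evaluations also vanish on the last group. On the first group they have determinant $\prod_{i<j}(x_j-x_i)/\prod_i\beta(x_i)\neq0$. Since $z^{M+t}f\sim\pm z^{M'+t}$, the functionals at infinity are triangular on the last group, with diagonal entries $\pm1$. Hence $\Lambda$ is surjective with kernel $\mathcal E$, and each component contributes $\pm\Theta^{-1}$ to $\theta$.
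\end{proof}

\begin{proposition}\label{prop:left} (Removing the left levels:)
Let $g_1,\ldots,g_d$ be functions of polynomial growth that depend only on the variables $\xi_k$, $k\geq c$. Let $E$ be a $d\times(d-n)$ matrix. Then
\begin{multline}\label{left}
\det\Big(\big(\langle p_i(\xi_1)f_1(\xi_1)\cdots f_c(\xi_c)g_j\rangle\big)_{j\leq d,\,i<n},\ E\Big)\\
=\pm\prod_{k=1}^c\Gamma_k\Theta_k^{r_k}\ 
\det\begin{pmatrix}\langle p_i(\xi_1)g_j\rangle&\langle\bu_v^Tg_j\rangle&E\\ \bp_i(x)&R(x,v)&0\\ 0&Y(v)&0\end{pmatrix},
\end{multline}
where $0\leq i<n_c$ and $1\leq j\leq d$ on the right.
\end{proposition}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Apply the statement for $c-1$ to the functions $f_c(\xi_c)g_j$. In the resulting matrix, the columns that belong to sources $v$ already have the entries required in \eqref{left}. We apply Lemma~\ref{lem:step} with $k=c$ to the first $n_{c-1}$ columns, all other columns playing the role of $E$. The map $\mathcal B$ has three groups of components:
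\[
\sum_a\langle\xi_1^aU_a(\xi_c)g_j\rangle\quad(j\leq d),\qquad
(T_{k+1}\cdots T_cU)(x)\quad(x\text{ on a level }k<c),\qquad 0,
\]
the zeros standing in the rows of $Y$ that belong to levels below $c$. By \eqref{transport} and the identity $T_c(f_cA_cp)=A_{c-1}p$, the first $n_{c-1}$ columns are indeed the vectors $\mathcal B(f_cA_cp_i)$.

It remains to read off the matrix on the right of \eqref{step}. The basis vectors $A_cp_i$ give the first block column of \eqref{left}, again by \eqref{transport}. The basis vectors $\mathbf e_a/(v-z)$ give the columns for the sources $v$ on level $c$. The new rows $\Lambda$ vanish in the columns of the sources $v$ on lower levels, in agreement with the definitions of $R$ and $Y$.
\end{proof}

\textit{Proof of Theorem~\ref{thm:gen}.}
By \eqref{andreief},
\[
h_0\cdots h_{n-1}\,P_n=\det\big(\langle p_i(\xi_1)q_j(\xi_m)f_1(\xi_1)\cdots f_m(\xi_m)\rangle\big)_{j,i=0}^{n-1}.
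\]
Apply Proposition~\ref{prop:left} with $g_{j+1}=q_j(\xi_m)f_{c+1}(\xi_{c+1})\cdots f_m(\xi_m)$ and with $E$ empty. Then apply its mirror image to the transpose of the resulting matrix. In this second step the functions $g_j$ are the $p_i(\xi_1)$ and the components of the $\bu_v$, and $E$ consists of the rows added in the first step. We find that $h_0\cdots h_{n-1}P_n$ equals $\pm\prod_k\Gamma_k\Theta_k^{b_k}$ times
\[
\det\begin{pmatrix}
h_i\delta_{i,j}&\tQ_j(v)^T&\bq_j(y)^T&0\\
\tP_i(w)&\langle\bu_w\bu_v^T\rangle&R^\vee(y,w)^T&Y^\vee(w)^T\\
\bp_i(x)&R(x,v)&0&0\\
0&Y(v)&0&0
\end{pmatrix},\qquad i<n_c,\quad j<n_{c+1}.
\]
Take the Schur complement of the block $\diag(h_0,\ldots,h_{n_*-1})$. This produces the factor $h_0\cdots h_{n_*-1}$. It replaces the four blocks in rows $x,w$ and columns $v,y$ by the negatives of the four kernels, and it leaves all other entries unchanged. After permutations and sign changes of rows and columns, we arrive at \eqref{general}. \qed

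\medskip
\textit{Proof of Theorem~\ref{thm:bal}.}
Here $\nu_k=n$ for all $k$, so \eqref{general} gives \eqref{balanced} up to sign. Let $x_{k,i}\to v_{k,i}$ for all $k$ and $i$. Then $P_n\to1$ and $\Theta_k\sim\prod_i(x_{k,i}-v_{k,i})$. The diagonal blocks of the matrix behave like $\mathrm{Id}_{b_k}/(x_{k,i}-v_{k,i})$, while all other blocks stay bounded. So the sign is $+$. \qed

\subsection{Properties of Cauchy transforms}\label{sec:cauchy}

Call a smooth function $g$ on $\er^p$ \emph{admissible} if each of its derivatives is $O(e^{-\delta|t|^2})$ for some $\delta>0$. Its Cauchy transform is $\int g(t)\prod_i(v_i-t_i)^{-1}dt$. On each component of $(\cee\setminus\er)^p$, this is a constant times a Fourier-Laplace integral of the Fourier transform of $g$ over an orthant. It is therefore continuous up to the boundary, and bounded by
\begin{equation}\label{sobolev}
C_p\sum_{|\mu|\leq2p}\|\partial^\mu g\|_{L^1}.
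\end{equation}
Let $\mathcal A_\ell$ be the algebra of functions on $(\cee\setminus\er)^\ell$ generated by the constants, the functions $z_i=1/v_i$, and the Cauchy transforms of admissible functions in any subset of the variables.

\begin{lemma}\label{lem:watson} (Asymptotic expansions:)
Every $G\in\mathcal A_\ell$ has an asymptotic expansion $\widehat G\in\cee[[z_1,\ldots,z_\ell]]$ as $z\to0$. It is the same on all components, and it holds uniformly up to their boundaries. If $\widehat G=0$, then $G=0$ on all components.
\end{lemma}

\begin{proof}
The expansion follows from \eqref{sobolev} and the identity
\[
\frac1{v-t}=\sum_{j<M}\frac{t^j}{v^{j+1}}+\frac{t^M}{v^M}\,\frac1{v-t}.
\]
For the last claim we use Borel summation. Fix $a\in(\er\setminus\{0\})^\ell$ and let $y>0$. We have
\[
\frac1{\ii ya_i-t_i}=\frac1{\ii a_i}\int_0^\infty e^{-ys}e^{-\ii t_is/a_i}\,ds .
\]
The Fourier transform of an admissible function is entire. So each nonconstant generator, evaluated at $v=\ii ya$, is the Laplace transform of an entire function of $s$ with polynomial growth for $s>0$. Such functions are closed under convolution. Hence
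\[
G(\ii ya)=G_0+\int_0^\infty e^{-ys}\Phi(s)\,ds
\]
with $\Phi$ entire. The coefficients of the expansion in $1/y$ are $G_0,\Phi(0),\Phi'(0),\ldots$. If they all vanish, then $G(\ii ya)=0$. Since $a$ is arbitrary, $G=0$ by the identity theorem.
\end{proof}

\begin{lemma}\label{lem:moments} (Growth of the transformed polynomials:)
If $p$ is monic of degree $i$, then
\[
\frac{\phi_k[p](t)}{\phi_k[1](t)}=(1+o(1))\,(t/\gamma_k)^{i/r_k},\qquad t\to\pm\infty,
\]
where we take the real $r_k$th root.
\end{lemma}

\begin{proof}
The left hand side is the expectation $\E_t\,p(\xi_1)$ under a probability measure. Put $r=r_k$, $y=(t/\gamma_k)^{1/r}$ and $X=\xi_1/y$. By Lemma~\ref{lem:D} we have $\E_t(D_k^j1)(\xi_1)=t^j$, so that
\[
\E_tX^{jr}=1+O(|y|^{-1})\,\E_t\big(1+|X|^{jr-1}\big),\qquad j\geq1 .
\]
The even values of $j$ show that all moments of $X$ are bounded. Then $j=1,2$ give $\E_t(X^r-1)^2\to0$. Since $r$ is odd, $X\to1$ in probability, and hence all moments of $X$ tend to $1$.
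\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}\label{sec:prooflevels}

We compare transcendence degrees on a large grid. Counting arguments of this kind go back to the work of Hilbert and Ostrowski on superpositions of functions \cite{Ost}. The function that carries the obstruction is
\[
\mathcal C(v_1,\ldots,v_\ell)=\Big\langle\frac{K(\xi_1,\xi_m)}{\prod_{i=1}^\ell(v_i-\xi_{k_i})}\Big\rangle,\qquad K(x,y)=\sum_{i<n}\frac{p_i(x)q_i(y)}{h_i}.
\]

\begin{proposition}\label{prop:indep} (Algebraic independence:)
For every $N$, the $N^\ell$ functions
\[
\mathcal C_\beta=\mathcal C(v_{1,\beta_1},\ldots,v_{\ell,\beta_\ell}),\qquad\beta\in\{1,\ldots,N\}^\ell,
\]
satisfy no nontrivial polynomial relation with constant coefficients on the whole of $(\cee\setminus\er)^{\ell N}$.
\end{proposition}

\begin{proof}
Suppose that $\Pi\neq0$ is a relation of minimal degree. After relabelling, we may assume that $\partial_\alpha\Pi\neq0$ for $\alpha=(1,\ldots,1)$. By minimality, $G=(\partial_\alpha\Pi)((\mathcal C_\beta)_\beta)$ is not identically zero. Fix the variables $v_{i,j}$ with $j\geq2$ so that $G$ is a nonzero function of $v=(v_{1,1},\ldots,v_{\ell,1})$. Then $G\in\mathcal A_\ell$, and $\widehat G\neq0$ by Lemma~\ref{lem:watson}. We will show that the boundary value $G_+$ from the upper half planes is too small for this. Below, $C$, $L$ and $\delta$ are positive constants that may change from line to line.

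\smallskip
\textit{Step 1: the jump in all variables.}
For $t\in\er^\ell$ and $B\subset\{1,\ldots,\ell\}$, let $\Delta_B\mathcal C_\beta(t)$ be the iterated jump of $\mathcal C_\beta$ (lower minus upper boundary value) in the variables indexed by $B$, with upper boundary values in the others. It vanishes unless $\beta_i=1$ for all $i\in B$. For $e\in\{0,1\}^\ell$, the value of $\mathcal C_\beta$ at $v_{i,1}=t_i+(-1)^{e_i}\ii0$ is
\[
\sum_B\Big(\prod_{i\in B}e_i\Big)\Delta_B\mathcal C_\beta(t).
\]
Insert this in $\Pi=0$, expand around $e=0$, and reduce with $e_i^2=e_i$. The coefficient of $e_1\cdots e_\ell$ must vanish. Its part that is linear in the jumps equals $(2\pi\ii)^\ell G_+(t)\sigma(t)$, where $\sigma$ is the marginal of $Ke^{-S}$ in the variables $\xi_{k_1},\ldots,\xi_{k_\ell}$. Every other term is a bounded function times a product of at least two jumps, whose sets $B$ are nonempty and cover $\{1,\ldots,\ell\}$. Therefore
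\begin{equation}\label{jumpineq}
|G_+(t)\sigma(t)|\leq C\,\max_{\beta,\,B\ni1}|\Delta_B\mathcal C_\beta(t)|\ \max_{\beta,\,B\neq\emptyset}|\Delta_B\mathcal C_\beta(t)| .
\end{equation}

By \eqref{sobolev} and the Sokhotski-Plemelj formula, $|\Delta_B\mathcal C_\beta(t)|$ is at most the integral of $C(1+|\xi|)^Le^{-S(\xi)}$ over the slice $\{\xi_{k_i}=t_i,\ i\in B\}$. So the second maximum in \eqref{jumpineq} is at most $C\exp(-\delta\min_it_i^2)$. Put
\[
W(u)=\min\{S(\xi):\xi_{k_1}=u\}.
\]
This function has at most polynomial growth. On a slice with $1\in B$ we have both $S\geq W(t_1)$ and \eqref{growth}. Hence the first maximum is at most $C(1+|t_1|)^Le^{-W(t_1)}$.

\smallskip
\textit{Step 2: a region where $\sigma$ is large.}
Let $u\to+\infty$, and let $\xi^*$ be a minimizer in the definition of $W(u)$. By \eqref{growth}, $|\xi^*|\leq u^L$. The equations $\partial_kS(\xi^*)=0$ for $k>k_1$ are the mirror image of \eqref{Dk} without the derivative term. As in Section~\ref{sec:proofD}, they express each $\xi_k^*$, $k\geq k_1$, as a fixed polynomial of degree exactly $s_k$ in $\xi_m^*$. Since $\xi_{k_1}^*=u$, there is $\kappa>0$ such that $|\xi_k^*|\geq2u^\kappa$ for all $k\geq k_1$ and large $u$.

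Let $\Omega_u\subset\er^\ell$ be the cube with centre $(\xi_{k_1}^*,\ldots,\xi_{k_\ell}^*)$ and side $u^{-L_1}$. Let $\sigma_0$ be the marginal of $e^{-S}$ in the same variables as $\sigma$. The gradient of $S$ is polynomially bounded, and so are the minimizers. Thus for a sufficiently large fixed $L_1$ and all $t\in\Omega_u$,
\[
W(t_1)\geq W(u)-1,\qquad \sigma_0(t)\geq u^{-L}e^{-W(u)} .
\]
Moreover,
\[
\frac{\sigma(t)}{\sigma_0(t)}=\sum_{i<n}\frac1{h_i}\,\frac{\phi_{k_1}[p_i](t_1)}{\phi_{k_1}[1](t_1)}\,\frac{\phi^\vee_{k_\ell}[q_i](t_\ell)}{\phi^\vee_{k_\ell}[1](t_\ell)} .
\]
By Lemma~\ref{lem:moments} the term $i=n-1$ dominates, so $|\sigma|\geq\delta\sigma_0$ on $\Omega_u$. Now \eqref{jumpineq} gives
\begin{equation}\label{small}
\sup_{\Omega_u}|G_+|\leq Cu^L\exp(-\delta u^{2\kappa}).
\end{equation}

\smallskip
\textit{Step 3: the contradiction.}
In the coordinates $z_i=1/t_i$, the set $\Omega_u$ lies in $|z|\leq Cu^{-\kappa}$ and contains a cube of side $u^{-L_2}$, for some fixed $L_2$. Let $z^\mu$ be a monomial that occurs in $\widehat G$. Choose $M\geq|\mu|$ with $\kappa(M+1)>|\mu|L_2$, and let $\widehat G_M$ be the truncation of $\widehat G$ at degree $M$. Then $\partial^\mu\widehat G_M$ tends to a nonzero constant as $z\to0$. By Markov's inequality for the derivatives of a polynomial, the supremum of $|\widehat G_M|$ on the cube is at least $\delta u^{-|\mu|L_2}$. But $G_+-\widehat G_M=O(u^{-\kappa(M+1)})$ there. This contradicts \eqref{small}.
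\end{proof}

\textit{Proof of Theorem~\ref{thm:levels}.}
Put $\epsilon_i=x_i-v_i$, so that $(x_i-z)/(v_i-z)=1+\epsilon_i/(v_i-z)$. By \eqref{andreief},
\[
F=\det\Big(\mathrm{Id}_n+\sum_{B\neq\emptyset}\Big(\prod_{i\in B}\epsilon_i\Big)G_B\Big),\qquad
(G_B)_{a,b}=\frac1{h_a}\Big\langle\frac{p_a(\xi_1)q_b(\xi_m)}{\prod_{i\in B}(v_i-\xi_{k_i})}\Big\rangle .
\]
The coefficient of $\epsilon_1\cdots\epsilon_\ell$ is $\Tr G_{\{1,\ldots,\ell\}}=\mathcal C$ plus a polynomial in the entries of the $G_B$ with $B$ a proper subset. By Lagrange interpolation, this coefficient is also a fixed linear combination of the values of $F$ at $\epsilon\in\{1,\ldots,n+1\}^\ell$.

Suppose that $F$ has a representation of the excluded kind. Then, outside finitely many hyperplanes, $\mathcal C$ is a rational function of finitely many functions, say $N_0$ of them, each of which omits one variable $v_i$. On the grid of Proposition~\ref{prop:indep}, the $N^\ell$ functions $\mathcal C_\beta$ are then fixed rational functions of $N_0N^{\ell-1}$ quantities. For $N>N_0$ they satisfy a nontrivial polynomial relation. This relation holds on a dense set, hence everywhere by continuity. This contradicts Proposition~\ref{prop:indep}. \qed

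\subsection{Proof of Theorem~\ref{thm:block}}\label{sec:proofblock}

Write $r=r_k$, $s=s_k$ and $\rho=\min(n,r,s)$, and let $P(v_1,v_2)$ be the average in the theorem. Define the $n\times n$ matrix
\[
\bC(v)=\Big(\Big\langle\frac{p_i(\xi_1)q_j(\xi_m)}{v-\xi_k}\Big\rangle\Big)_{i,j=0}^{n-1}=\frac1v\diag(h_0,\ldots,h_{n-1})+O(v^{-2}).
\]
By \eqref{andreief} and partial fractions,
\begin{equation}\label{PC}
h_0\cdots h_{n-1}\,(v_2-v_1)^nP(v_1,v_2)=\det\big(\bC(v_1)-\bC(v_2)\big).
\end{equation}
So $(v_1-v_2)^eP$ is a finite sum of products when $e=n$. Theorem~\ref{thm:gen} with $c=m$ and with $c=0$ gives the same for $e=r$ and $e=s$. The property is preserved when $e$ increases. It remains to exclude $e=\rho-1$.

Let $\mathbb K$ be the field of meromorphic functions on the upper half plane generated over $\cee$ by $v$ and the entries of $\bC$. By Lemma~\ref{lem:watson}, taking asymptotic expansions embeds $\mathbb K$ in the field $\mathbb F=\cee((v^{-1/rs}))$. We turn the jump of $\bC$ into a derivation of $\mathbb F$. This is in the spirit of \'Ecalle's alien derivations \cite{Sau}, but no result of that theory is needed.

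\smallskip
\textit{Step 1: gradients of relations.}
Let $\Pi$ be a polynomial with $\Pi(v,\bC)=0$ in $\mathbb K$. By Lemma~\ref{lem:watson}, this relation holds in both half planes. On the real line we have $\bC_-=\bC_++2\pi\ii\,\sigma_0Z$, where $\sigma_0>0$ is now the marginal of $e^{-S}$ in $\xi_k$, and
\[
Z_{i,j}(t)=\frac{\phi_k[p_i](t)\,\phi_k^\vee[q_j](t)}{\phi_k[1](t)\,\phi_k^\vee[1](t)}=(1+o(1))\,\lambda^i\mu^jt^{i/r+j/s},\qquad t\to+\infty .
\]
Here $\lambda$ and $\mu$ are nonzero constants, by Lemma~\ref{lem:moments}. Taylor's formula and the Gaussian decay of $\sigma_0$ give
\begin{equation}\label{flat}
\sum_{i,j}(\partial_{i,j}\Pi)(t,\bC_+(t))\,Z_{i,j}(t)=O(e^{-\delta t^2}).
\end{equation}

Let $\mathcal N\subset\mathbb F^{n\times n}$ be the $\mathbb F$-span of the gradients $((\partial_{i,j}\Pi)(v,\bC))_{i,j}$ of all relations. Put $\mathcal O=\cee[[v^{-1/rs}]]$. Suppose that $H\in\mathcal N$ has $v^{i/r+j/s}H_{i,j}\in\mathcal O$ for all $i,j$, with constant terms $\overline H_{i,j}$. Write $H$ as a combination of gradients, and truncate the coefficients at a high order. Evaluating at $v=t\to+\infty$ and using \eqref{flat}, we get
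\[
\sum_{i,j}\overline H_{i,j}\lambda^i\mu^j=0 .
\]
By Gaussian elimination over $\mathcal O$, the space $\mathcal N$ has a basis of such matrices $H$ for which the $\overline H$ are linearly independent. So the solution $(\lambda^i\mu^j)$ of the reduced linear system lifts to $\mathcal O$. This yields a matrix $X^{(0)}$ over $\mathbb F$ with $\sum_{i,j}H_{i,j}X^{(0)}_{i,j}=0$ for all $H\in\mathcal N$, and
\[
X^{(0)}_{i,j}=v^{i/r+j/s}\big(\lambda^i\mu^j+O(v^{-1/rs})\big).
\]

\smallskip
\textit{Step 2: a derivation of rank at least $\rho$.}
The automorphism $v^{1/rs}\mapsto e^{2\pi\ii/rs}v^{1/rs}$ of $\mathbb F$ fixes all gradients. Let $X$ be the sum of the images of $X^{(0)}$ under its powers $0,\ldots,\rho-1$. Then $X$ also annihilates $\mathcal N$, and
\[
X_{i,j}=v^{i/r+j/s}\Big(\sum_{a=0}^{\rho-1}\big(\lambda e^{2\pi\ii a/r}\big)^i\big(\mu e^{2\pi\ii a/s}\big)^j+O(v^{-1/rs})\Big).
\]
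Since $X$ annihilates the gradients of all relations, there is a $\cee(v)$-linear derivation $\mathfrak d:\mathbb K\to\mathbb F$ with $\mathfrak d\bC=X$. In characteristic zero it extends to a derivation of $\mathbb F$.

We claim that
\begin{equation}\label{coefficient}
\text{the coefficient of }\epsilon^{n-\rho}\text{ in }\det(\epsilon\,\bC'+X)\text{ is nonzero},
\end{equation}
where $\bC'=d\bC/dv$. This coefficient is a signed sum of products of a $\rho\times\rho$ minor of $X$ with the complementary minor of $\bC'$. The minor of $X$ with rows $\mathcal I$ and columns $\mathcal J$ has degree at most $\sum_{i\in\mathcal I}i/r+\sum_{j\in\mathcal J}j/s$ in $v$. The complementary minor has degree at most $-2(n-\rho)$. The sum of these bounds has a strict maximum at $\mathcal I=\mathcal J=\{n-\rho,\ldots,n-1\}$, and there both bounds are attained. Indeed, the leading coefficient of the first minor is a nonzero multiple of a product of two Vandermonde determinants, which do not vanish because $\rho\leq r,s$. That of the second is $\pm h_0\cdots h_{n-\rho-1}$. This proves \eqref{coefficient}.

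\smallskip
\textit{Step 3: the contradiction.}
Suppose that $\Phi=(v_1-v_2)^{\rho-1}P$ is a finite sum of products. By continuity this remains so on the diagonal. Restrict to the upper half plane and take a representation with the least number of terms. Its factors are linear combinations of functions obtained from $\Phi$ by fixing one variable, so they lie in $\mathbb K$ by \eqref{PC}. The algebra $\mathbb K\otimes_\cee\mathbb K$ embeds in the meromorphic functions of $(v_1,v_2)$. Hence \eqref{PC} gives an identity
\[
\det(\bC\otimes1-1\otimes\bC)=(v\otimes1-1\otimes v)^{n-\rho+1}\,\Psi,\qquad\Psi\in\mathbb K\otimes_\cee\mathbb K .
\]
Consider the derivation $\mathcal D=\epsilon\,d/dv+\mathfrak d$ of $\mathbb F[\epsilon]$, and the homomorphism
\[
\mathbb K\otimes_\cee\mathbb K\to\mathbb F[\epsilon][[\eta]],\qquad g\otimes\tilde g\mapsto(e^{\eta\mathcal D}g)\,\tilde g .
\]
It sends $v\otimes1-1\otimes v$ to $\epsilon\eta$, and $\bC\otimes1-1\otimes\bC$ to $\eta(\epsilon\bC'+X)+O(\eta^2)$. Comparing the coefficients of $\eta^n$, we see that $\epsilon^{n-\rho+1}$ divides $\det(\epsilon\bC'+X)$. This contradicts \eqref{coefficient}. \qed

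\section{An application: chains with scalar blocks}\label{sec:appl}

Suppose that all potentials other than $V_c$ and $V_{c+1}$ are quadratic. Then $b_k=1$ on every level, and \eqref{general} has scalar entries, as in the two-matrix model. This covers in particular the stationary matrix Ornstein-Uhlenbeck process observed at finitely many times.

We write out the first case with three levels. Let $m=3$, $c=2$ and $V_1(x)=ax^2/2$, with $V_2$ and $V_3$ arbitrary. Then $\gamma_2=\gamma:=a/\tau_1$, and $A_2$ is a rescaled heat flow:
\[
(A_2p)(z)=\big(e^{\partial^2/(2a)}p\big)(z/\gamma).
\]
Put $\pi_i=A_2p_i$, and take one numerator source on each level, called $x_1$, $x_2$ and $y$. Then $n_2=n+2$, $n_3=n_*=n+1$ and
\[
\bp_i(x_2)=\pi_i(x_2),\qquad
\bp_i(x_1)=e^{-\partial_{x_1}^2/(2a)}\,\frac{\pi_i(\gamma x_1)-\pi_i(x_2)}{x_2-\gamma x_1}.
\]
Theorem~\ref{thm:gen} gives
\[
\E\big[\det(x_1-M_1)\det(x_2-M_2)\det(y-M_3)\big]
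=h_n\gamma^{n+1}\det\begin{pmatrix}\K_{1,2}(x_1,y)&\bp_{n+1}(x_1)\\ \K_{1,2}(x_2,y)&\bp_{n+1}(x_2)\end{pmatrix},
\]
where $\K_{1,2}(x,y)=\sum_{i\leq n}\bp_i(x)q_i(y)/h_i$. The sign is fixed by the coefficient of $x_1^nx_2^ny^n$. The entry $\K_{1,2}(x_1,y)$ involves all three sources, through the divided difference.

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:gen} does not use the form of $V_c$, of $V_{c+1}$, or of the coupling between these two levels, beyond convergence and the existence of the biorthogonal polynomials. For $m=2$ this is the generality of \cite{HO1}, which already includes the Cauchy two-matrix model. On the other levels we need polynomial potentials. Theorem~\ref{thm:block} shows that the exponent for an interior level cannot be bounded independently of $n$ and of their degrees.

Theorem~\ref{thm:levels} applies to formulas of any shape. Theorem~\ref{thm:block} is more specific: it bounds the exponent of the prefactor, and hence the block size in formulas where the two agree, as they do in \eqref{general} and in \cite{Del1,Del2,HO1}. We have not excluded a smaller determinant combined with a prefactor of higher exponent.

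\begin{thebibliography}{99}

\bibitem{BK} N. Babinet and T. Kimura, Characteristic polynomials in coupled matrix models, arXiv:2202.09585.

\bibitem{BDS} J. Baik, P. Deift and E. Strahov, Products and ratios of characteristic polynomials of random Hermitian matrices, J. Math. Phys. 44 (2003), 3657--3670.

\bibitem{Ber} M. Berg\`ere, Biorthogonal polynomials for potentials of two variables and external sources at the denominator, arXiv:hep-th/0404126.

\bibitem{BEH} M. Bertola, B. Eynard and J. Harnad, Duality, biorthogonal polynomials and multi-matrix models, Comm. Math. Phys. 229 (2002), 73--120.

\bibitem{BH} E. Br\'ezin and S. Hikami, Characteristic polynomials of random matrices, Comm. Math. Phys. 214 (2000), 111--135.

\bibitem{Del1} S. Delvaux, Average characteristic polynomials for multiple orthogonal polynomial ensembles, arXiv:0907.0156.

\bibitem{Del2} S. Delvaux, Average characteristic polynomials in the two-matrix model, arXiv:1009.2447.

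\bibitem{EM} B. Eynard and M.L. Mehta, Matrices coupled in a chain: I. Eigenvalue correlations, J. Phys. A 31 (1998), 4449--4456.

\bibitem{FS} Y.V. Fyodorov and E. Strahov, An exact formula for general spectral correlation function of random Hermitian matrices, J. Phys. A 36 (2003), 3203--3214.

\bibitem{HO1} J. Harnad and A.Yu. Orlov, Integrals of rational symmetric functions, two-matrix models and biorthogonal polynomials, arXiv:math-ph/0603040.

\bibitem{HO2} J. Harnad and A.Yu. Orlov, Fermionic approach to the evaluation of integrals of rational symmetric functions, arXiv:0704.1150.

\bibitem{Mehta} M.L. Mehta, Random Matrices, 3rd edition, Elsevier, Amsterdam, 2004.

\bibitem{Ost} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, Math. Z. 8 (1920), 241--298.

\bibitem{Sau} D. Sauzin, Introduction to 1-summability and resurgence, arXiv:1405.0356.

\end{thebibliography}

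\end{document}
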